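\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,textwidth=6.2truein,textheight=8.6truein,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\VN}{VN}

\begin{document}

\title[The Szlenk Index and Uniform Ball Coverings]
{The Szlenk Index and Uniform Ball Coverings for Spaces of Operators}
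\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Banach space with separable dual. We show that $F$ has Szlenk index at most $\omega$ if and only if, under every equivalent norm on $F$, the uniform ball-covering property holds for all spaces of $F$-valued operators that can be approximated from a separable subspace of their compact elements. This replaces the uniform convexity and the near-contractive projections in a theorem of Liu and Shen by a sharp isomorphic condition. The distance from the balls to the origin can be any number below $1$. For uniformly convex ranges we retain their finite-rank centres, with no restriction on the norms of the projections.

No approximation hypothesis is needed for spaces containing the finite-rank operators. In particular, $\B(X)$ has the uniform ball-covering property for every separable $X$ with Szlenk index at most $\omega$. If $E$ or $F$ is superreflexive, then $\B(E,F)$ has the property exactly when $E^*$ and $F$ have it. We also give a separable reflexive space $X$ for which $\B(X)$ fails it.
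\end{abstract}
\maketitle

\section{Introduction}
Following Cheng \cite{Cheng06}, a Banach space $Z$ is said to have the ball-covering property (BCP) when countably many balls missing the origin suffice to cover $S_Z$. In the uniform ball-covering property (UBCP) of Luo and Zheng \cite{LZ21}, the balls must also have bounded radii and stay a fixed distance from the origin. Equivalently, for some $a>\delta>0$ there are $G_j\in S_Z$ with
\[S_Z\subseteq\bigcup_{j\geq1}B(aG_j,a-\delta).\]
We call this an \emph{$(a,\delta)$-covering} with \emph{directions} $G_j$ and \emph{gap} $\delta$. The triangle inequality forces $\delta<1$. These properties are sensitive to renorming: $\ell_\infty$ has the UBCP, yet it has an equivalent norm without the BCP \cite{CCL08}.

For spaces of operators, Liu, Liu, Lu and Zheng \cite{LLLZ22} showed that the BCP of $\B(E,F)$ passes to $E^*$ and $F$. They established the UBCP when $E^*$ is separable and $F=\ell_p$, $1<p<\infty$. Bao, Liu and Shen \cite{BLS25,BLS27} and Siju and Zheng \cite{SZ26} reached further ranges through unconditional bases or approximations with constant below two.

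Two papers use exposed points instead, over the real field. Langemets, M\~ottus and Saealle \cite[Theorem~4.5]{LMS26} proved the UBCP of $\B(X,Y^*)$ for separable $X$ and $Y$ whose unit balls are both generated by uniformly strongly exposed sets. Mishra, Paul, Sain and Sohel \cite[Corollary~3.11]{MPSS26} assumed that $E$ or $F^*$ has the Radon--Nikod\'ym property. They showed that the BCP of a space between $\F(E,F)$ and $\B(E,F)$ is then equivalent to that of $E^*$ and $F$. Their result does not control the radii.

The work closest to ours is that of Liu and Shen \cite[Theorem~1.1]{LS26}, which allows subspaces $Z\subseteq\B(E,F)$ not containing $\F(E,F)$. They take $F$ separable and uniformly convex, with modulus $\delta_F$, and finite-rank projections $P_n$ converging pointwise to the identity with
\begin{equation}\label{eq:threshold}
\sup_n\norm{P_n}<1+\tfrac18\sup_{0<\eta<1}(1-\eta)\delta_F(\eta).
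\end{equation}
If every $P_nZ$ is a separable subspace of $Z$, they obtain the UBCP with finite-rank centres. They obtain every gap $\delta<1$ when the projections are contractive.

The sufficient conditions for the UBCP listed above all depend on the particular norm of the range. We show that an isomorphic condition suffices, and we determine the exact one. The projections are replaced by the following weaker requirement on $Z$.

\begin{definition}
Let $Z\subseteq\B(E,F)$ be a closed subspace. A \emph{compact core} of $Z$ is a separable linear subspace $Z_0\subseteq Z\cap\K(E,F)$ such that, for each $T\in Z$, some sequence $(T_n)\subseteq Z_0$ satisfies
\begin{equation}\label{eq:core}
T_n^*y^*\longrightarrow T^*y^*\quad\text{weakly in }E^*\qquad(y^*\in F^*).
\end{equation}
\end{definition}

In the setting of \cite{LS26}, the span of $\bigcup_nP_nZ$ is a compact core; see Corollary~\ref{cor:trunc}. The Szlenk indices in our main result are recalled in Section~\ref{sec:szlenk}.

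\begin{theorem}\label{thm:A}
For a Banach space $F$ with separable dual, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sz(F)\leq\omega$.
\item[(ii)] For every equivalent norm on $F$ and every Banach space $E$, each closed subspace $Z\subseteq\B(E,F)$ with a compact core has the UBCP.
\end{enumerate}
If \textup{(i)} holds and $0<\delta<1$, then each such $Z$ has an $(a,\delta)$-covering with
\begin{equation}\label{eq:a}
a=\frac{26}{1-\delta}\,\Sz\Bigl(F,\frac{1-\delta}{13}\Bigr),
\end{equation}
the index being computed in the chosen norm. If moreover $E^*$ is separable, the same is true of every closed subspace $Z\supseteq\F(E,F)$, with or without a compact core.
\end{theorem}

Condition (i) holds for all superreflexive spaces, and for nonreflexive spaces such as the subspaces of $c_0$. The centres cannot always be compact, even when $F$ is isomorphic to $\ell_2$ (Example~\ref{ex:centres}). Under uniform convexity they can be taken in the core.

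\begin{theorem}\label{thm:B}
Let $F$ be uniformly convex and let $Z\subseteq\B(E,F)$ have a compact core $Z_0$. Let $0<\delta<1$, $0<\eta<1-\delta$ and $a=2/\delta_F(\eta)$. Then every dense sequence in $S_{Z_0}$ is the sequence of directions of an $(a,\delta)$-covering of $Z$.
\end{theorem}

Thus the strongest conclusion of \cite[Theorem~1.1]{LS26}, finite-rank centres with any gap below $1$, holds without \eqref{eq:threshold}. The $P_n$ need not be projections, and $a$ does not depend on them.

Our third result is a uniform counterpart of the theorem of Mishra, Paul, Sain and Sohel. It does not assume that $E^*$ is separable.

\begin{theorem}\label{thm:C}
Suppose that $E$ or $F$ is superreflexive, and let $Z$ be a closed subspace with $\F(E,F)\subseteq Z\subseteq\B(E,F)$. Then $Z$ has the UBCP if and only if $E^*$ and $F$ have the UBCP. In that case the centres can be chosen of rank one.
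\end{theorem}

Reflexivity is not enough here. Example~\ref{ex:reflexive} gives a separable reflexive $X$, with contractive finite-rank projections converging to the identity, such that $\B(X)$ fails the UBCP. We do not treat the completely bounded results of \cite{LS26}, and the criteria of \cite{BLS27,LMS26,SZ26} cover some pairs $(E,F)$ outside our theorems.

Section~\ref{sec:szlenk} contains a perturbation estimate and a covering lemma. From these, Section~\ref{sec:operators} derives the positive part of Theorem~\ref{thm:A}, and it also proves Theorem~\ref{thm:B}. The converse in Theorem~\ref{thm:A} occupies Section~\ref{sec:converse}, and Theorem~\ref{thm:C} occupies Section~\ref{sec:super}. Section~\ref{sec:applications} gives applications to dual spaces and Fourier multipliers.

Our conventions are these.
\begin{itemize}
\item Spaces are real or complex, and nonzero in all covering statements.
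\item $\B$, $\K$ and $\F$ stand for the bounded, compact and finite-rank operators.
\item We write $B_Z$ for the closed unit ball, $S_Z$ for the unit sphere and $B(z,r)$ for an open ball.
\item For $f\in E^*$ and $y\in F$, the operator $f\otimes y$ sends $x$ to $f(x)y$.
\end{itemize}

\section{Szlenk estimates and uniform ball coverings}\label{sec:szlenk}
The method of \cite{LS26} rests on a bound $\norm{P_n-tI}\leq\mu<1$, which renorming can destroy. We look instead for operators at which the norm barely increases in all directions that are small on a finite set of functionals. The first lemma finds one within a fixed distance of any operator, and the second turns them into centres. The use of asymptotic smoothness to find points of approximate differentiability is familiar from Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS02}.

\begin{definition}\label{def:szlenk}
Fix $\varepsilon>0$ and put $L_0=B_{F^*}$. Let $L_{i+1}$ consist of those $y^*\in L_i$ such that $\operatorname{diam}(V\cap L_i)>\varepsilon$ for every weak-star neighbourhood $V$ of $y^*$. These sets are weak-star compact. Let $\Sz(F,\varepsilon)$ be the least integer $n$ with $L_n=\emptyset$, if there is one. We write $\Sz(F)\leq\omega$ when there is one for every $\varepsilon>0$.
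\end{definition}

The condition $\Sz(F)\leq\omega$ is an isomorphic invariant and holds for superreflexive spaces. For separable $F$ it implies that $F^*$ is separable; see \cite{Lancien06} for these facts. It characterizes the separable spaces with an equivalent asymptotically uniformly smooth norm \cite{KOS99}.

Let $\tau$ be the locally convex topology on $\B(E,F)$ given by the seminorms $T\mapsto\norm{T^*y^*}$, $y^*\in F^*$. The operator norm is $\tau$-lower semicontinuous. For finite $D\subseteq F^*$ and $\eta>0$ we use the $\tau$-open set
\[U(D,\eta)=\{H\in\B(E,F):\norm{H^*y^*}<\eta\text{ for all }y^*\in D\}.\]
We allow a seminorm $\nu$ below for the sake of Corollary~\ref{cor:duals}. In all other applications $\nu$ is the operator norm and $C=1$.

\begin{lemma}\label{lem:flat}
Suppose that $n=\Sz(F,\varepsilon)$ is finite. Let $Z\subseteq\B(E,F)$ be a subspace and let $\nu\leq C\norm{\cdot}$ be a seminorm on $Z$, where $C\geq1$. For every $S\in Z$ there are a compact $K\in Z$ with $\norm{K}\leq2n$ and a finite set $D\subseteq F^*$ such that
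\begin{equation}\label{eq:flat}
\nu(S+K+H)\leq\nu(S+K)+3C\varepsilon
\end{equation}
for every compact $H\in B_Z\cap U(D,\varepsilon/3)$.
\end{lemma}

\begin{proof}
For compact $K$ define
\[p_i(K)=\sup_{y^*\in L_i}\norm{K^*y^*}\quad(0\leq i<n),\qquad \Psi(K)=\max_{0\leq i<n}\bigl(p_i(K)+i\bigr).\]
Then $\Psi(K)\geq\norm{K}$ and $\Psi(0)=n-1$. Put $\eta=\varepsilon/3$. We claim that each compact $K$ admits a finite set $D$ with
\begin{equation}\label{eq:potential}
\Psi(K+H)\leq\Psi(K)+\varepsilon+\eta
\end{equation}
for all compact $H\in U(D,\eta)$ with $\norm{H}\leq1$.

Let $O_{n-1}=\emptyset$ and
\[O_i=\{y^*\in L_i:\norm{K^*y^*}<p_{i+1}(K)+\eta\}\qquad(0\leq i<n-1).\]
As $K$ is compact, $K^*$ is weak-star to norm continuous on $B_{F^*}$. Hence $L_i\setminus O_i$ is weak-star compact. It misses $L_{i+1}$, so each of its points has a relative neighbourhood of diameter at most $\varepsilon$. It therefore has a finite $\varepsilon$-net $D_i$ in norm. Put $D=\bigcup_iD_i$ and let $H$ be as above. If $y^*\in L_i\setminus O_i$, then $\norm{H^*y^*}\leq\varepsilon+\eta$, and so
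\[\norm{(K+H)^*y^*}+i\leq p_i(K)+i+\varepsilon+\eta.\]
If $y^*\in O_i$, then $i<n-1$ and
\[\norm{(K+H)^*y^*}+i\leq p_{i+1}(K)+(i+1)+\eta.\]
This proves \eqref{eq:potential}.

On $Z\cap\K(E,F)$ consider the function
\[f(K)=\nu(S+K)-2C\Psi(K)\leq\nu(S)-C\norm{K}.\]
It is bounded above, so we can pick $K$ with $f(K)\geq f(0)$ and $f(K)>\sup f-C\eta$. Since $f(0)=\nu(S)-2C(n-1)$, the first inequality gives $\norm{K}\leq2n$. Take $D$ for this $K$. For compact $H\in B_Z\cap U(D,\eta)$ we have $f(K+H)<f(K)+C\eta$, and \eqref{eq:potential} yields
\[\nu(S+K+H)-\nu(S+K)\leq2C(\varepsilon+\eta)+C\eta=3C\varepsilon.\qedhere\]
\end{proof}

The operators $S+K$ need not lie in a separable set. Countability comes instead from the Lindel\"of property.

\begin{lemma}\label{lem:cover}
Let $Z\subseteq\B(E,F)$ be a subspace with $(B_Z,\tau)$ second countable, and let $\nu$ be a seminorm on $Z$. Let $N\geq1$ and $0<\theta<1/4$. Suppose that for each $S\in Z$ there are $G\in Z$ and a $\tau$-open set $U\ni0$ with
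\[\nu(G-S)\leq N\quad\text{and}\quad\nu(G+H)\leq\nu(G)+\theta\quad(H\in B_Z\cap U).\]
Put $a=3N/\theta$ and $\Sigma=\{T\in B_Z:\nu(T)=1\}$. Then there are countably many $G_j\in Z$ with $\nu(G_j)=1$ such that each $T\in\Sigma$ satisfies $\nu(aG_j-T)\leq a-1+4\theta$ for some $j$.
\end{lemma}

\begin{proof}
Fix $T\in\Sigma$, put $R=N/\theta$, and take $G$ and $U$ for $S=RT$. Then $|\nu(G)-R|\leq N<R$, so $g=G/\nu(G)$ is defined, and
\begin{equation}\label{eq:normalize}
\nu(g-T)\leq|1-\nu(G)/R|+\nu(G/R-T)\leq2\theta.
\end{equation}
The number $b=2\nu(G)+1$ satisfies $b\leq2R+3N\leq a$. The set
\[V_T=\{T'\in\Sigma:(T-T')/2\in U\}\]
is a relatively $\tau$-open neighbourhood of $T$. For $T'\in V_T$, the hypothesis with $H=(T-T')/2$ gives $\nu(2G+T-T')\leq2\nu(G)+2\theta$. From
\[ag-T'=(a-b)g+(2G+T-T')+(g-T)\]
we get $\nu(ag-T')\leq a-1+4\theta$. Since $\Sigma$ is second countable, countably many sets $V_T$ cover it. The corresponding $g$ are the required $G_j$.
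\end{proof}

\section{Operator subspaces with a compact core}\label{sec:operators}
We first control the norms of the approximants from a core. For $a\geq1$ let
\[\rho_F(a)=\sup\limsup_\alpha\norm{ay^*-y_\alpha^*},\]
where the supremum runs over all nets $(y^*_\alpha)$ in $B_{F^*}$ with a weak-star limit $y^*$. The convexity argument in the next lemma is a standard one from the theory of ideals of compact operators; see Kalton \cite{Kalton74,Kalton93}, Godefroy--Saphar \cite{GS88} and Oja \cite{Oja00}. We prove the form that we need.

\begin{lemma}\label{lem:convex}
Let $Z_0$ be a compact core of $Z$. Given $T\in B_Z$, $a\geq1$, a finite set $D\subseteq F^*$ and $\sigma>0$, there is $K\in Z_0$ with
\[K-T\in U(D,\sigma),\qquad\norm{K}\leq1+\sigma,\qquad\norm{aK-T}\leq\rho_F(a)+\sigma.\]
In particular, $B_{Z_0}$ is $\tau$-dense in $B_Z$.
\end{lemma}

\begin{proof}
Take $(T_n)$ as in \eqref{eq:core}. It is bounded by the uniform boundedness principle. Passing to convex combinations of tails preserves \eqref{eq:core}. By Mazur's theorem in $(E^*)^D$, we may thus assume that $T_n-T\in U(D,\sigma)$ for all $n$.

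Let $\Omega\subseteq\B(E,F)^*$ be the weak-star closure of the set of functionals $S\mapsto y^*(Sx)$ with $x\in B_E$ and $y^*\in B_{F^*}$. It is weak-star compact and norms $\B(E,F)$. The functions
\[h_n(\phi)=\bigl(|\phi(T_n)|-1\bigr)_++\bigl(|\phi(aT_n-T)|-\rho_F(a)\bigr)_+\]
form a bounded sequence in $C(\Omega)$. Fix $\phi\in\Omega$. There are nets $x_\alpha\in B_E$ and $y^*_\alpha\in B_{F^*}$, with weak-star limits $x^{**}$ and $y^*$, such that $\phi(S)=\lim_\alpha y_\alpha^*(Sx_\alpha)$ for all $S$. Compactness of $T_n$ gives $\phi(T_n)=x^{**}(T_n^*y^*)$. Therefore
\[\lim_n\phi(T_n)=x^{**}(T^*y^*)=\lim_\alpha y^*(Tx_\alpha),\qquad
\lim_n\phi(aT_n-T)=\lim_\alpha(ay^*-y_\alpha^*)(Tx_\alpha).\]
These limits have modulus at most $1$ and $\rho_F(a)$, respectively. So $h_n\to0$ pointwise, and hence weakly in $C(\Omega)$ by dominated convergence. Mazur's theorem provides a convex combination $\sum c_nh_n\leq\sigma$, and $K=\sum c_nT_n$ has the three properties. Dividing $K$ by $1+\sigma$ and letting $\sigma\to0$ gives the last assertion.
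\end{proof}

\begin{theorem}\label{thm:operator}
Let $F^*$ be separable with $\Sz(F)\leq\omega$, let $Z\subseteq\B(E,F)$ be a closed subspace, and let $0<\delta<1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $Z$ has a compact core, $C\geq1$, and $\nu\leq C\norm{\cdot}$ is a seminorm on $Z$ that is $\tau$-lower semicontinuous on bounded sets.
\item[(b)] $E^*$ is separable, $Z\supseteq\F(E,F)$, $C=1$ and $\nu=\norm{\cdot}$.
\end{enumerate}
Put $\varepsilon=(1-\delta)/(13C)$ and $a=2\Sz(F,\varepsilon)/\varepsilon$. Then there are countably many $G_j\in Z$ with $\nu(G_j)=1$ such that every $T\in B_Z$ with $\nu(T)=1$ satisfies $\nu(aG_j-T)<a-\delta$ for some $j$.
\end{theorem}

\begin{proof}
For each $y^*\in F^*$, the space $\{T^*y^*:T\in Z\}$ is separable. This is clear in case (b). In case (a) it lies in the weak closure, hence the norm closure, of the separable subspace $\{K^*y^*:K\in Z_0\}$. If $(z_k^*)$ is dense in $F^*$, then $T\mapsto(T^*z_k^*)_k$ embeds $(B_Z,\tau)$ homeomorphically in a countable product of such spaces. So $(B_Z,\tau)$ is second countable.

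Given $S\in Z$, take $K$ and $D$ from Lemma~\ref{lem:flat}, and put $G=S+K$ and $U=U(D,\varepsilon/3)$. We extend \eqref{eq:flat} to an arbitrary $H\in B_Z\cap U$.

In case (a), Lemma~\ref{lem:convex} shows that $H$ is the $\tau$-limit of a net in $B_{Z_0}$. The net lies eventually in $U$, so \eqref{eq:flat} follows by lower semicontinuity.

In case (b), fix $x\in S_E$, choose $x^*\in S_{E^*}$ with $x^*(x)=1$, and let $H'=x^*\otimes Hx\in B_Z$. Since $\norm{(H')^*y^*}=|y^*(Hx)|\leq\norm{H^*y^*}$, we have $H'\in U$. Hence
\[\norm{(G+H)x}=\norm{(G+H')x}\leq\norm{G}+3\varepsilon,\]
and we take the supremum over $x$.

Lemma~\ref{lem:cover} now applies with $N=2C\Sz(F,\varepsilon)$ and $\theta=3C\varepsilon$. We have $3N/\theta=a$ and $4\theta=\frac{12}{13}(1-\delta)<1-\delta$, which finishes the proof.
\end{proof}

With $\nu=\norm{\cdot}$ and $C=1$ this gives the two covering assertions of Theorem~\ref{thm:A}. Since (i) is an isomorphic invariant, it also gives (i)$\Rightarrow$(ii). Taking $E=F$ in case (b) yields the following.

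\begin{corollary}\label{cor:BX}
If $X$ is separable and $\Sz(X)\leq\omega$, then every closed subspace between $\F(X)$ and $\B(X)$ has the UBCP with every gap below $1$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $\rho_F(a)\leq a-1+\eta$, by an asymptotic version of the dichotomy in \cite[Lemma~2.3]{LS26}. Let $y^*_\alpha\to y^*$ weak-star in $B_{F^*}$. Pass to a subnet along which $\norm{ay^*-y^*_\alpha}$ tends to its upper limit $\ell$. By reflexivity, choose $y_\alpha\in B_F$ with $(ay^*-y_\alpha^*)(y_\alpha)=\norm{ay^*-y^*_\alpha}$, and assume that $y_\alpha\to y$ weakly. Since
\[(ay^*-y^*_\alpha)(y_\alpha)-y_\alpha^*(ay-y_\alpha)=a\bigl(y^*(y_\alpha)-y_\alpha^*(y)\bigr)\longrightarrow0,\]
we have $\ell\leq\limsup_\alpha\norm{ay-y_\alpha}$. If $\norm{y}\leq1-\delta_F(\eta)$, then
\[\norm{ay-y_\alpha}\leq a-a\delta_F(\eta)+1=a-1.\]
Otherwise $\liminf_\alpha\norm{(y+y_\alpha)/2}\geq\norm{y}>1-\delta_F(\eta)$. Then eventually $\norm{y-y_\alpha}<\eta$, and so $\norm{ay-y_\alpha}\leq a-1+\eta$.

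Now let $T\in S_Z$ and $0<\sigma<1/2$. Pick $y^*\in S_{F^*}$ with $\norm{T^*y^*}>1-\sigma$ and apply Lemma~\ref{lem:convex} with $D=\{y^*\}$. The resulting $K\in Z_0$ satisfies $|\norm{K}-1|\leq2\sigma$. Hence $G=K/\norm{K}\in S_{Z_0}$ satisfies
\[\norm{aG-T}\leq a-1+\eta+(2a+1)\sigma.\]
For small $\sigma$ this is less than $a-\delta$. The strict inequality persists for all elements of $S_{Z_0}$ close enough to $G$.
\end{proof}

\begin{corollary}\label{cor:trunc}
Let $F$ be separable with $\Sz(F)\leq\omega$, and let $A_n\in\K(F)$ satisfy $A_n^*y^*\to y^*$ weakly for all $y^*\in F^*$. For reflexive $F$ it suffices that $A_ny\to y$ for all $y\in F$. Let $Z\subseteq\B(E,F)$ be a closed subspace such that each $A_nZ$ is a separable subspace of $Z$. Then $Z$ has an $(a,\delta)$-covering for every $0<\delta<1$, with $a$ given by \eqref{eq:a}.

If $F$ is uniformly convex and $0<\eta<1-\delta$, one can take $a=2/\delta_F(\eta)$ and directions in the span of $\bigcup_nA_nZ$. These have finite rank if the $A_n$ do.
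\end{corollary}

Indeed, $(A_nT)^*y^*=T^*A_n^*y^*\to T^*y^*$ weakly, so this span is a compact core. For reflexive $F$, the weak and weak-star topologies of $F^*$ coincide, which explains the second sentence. The corollary contains \cite[Theorem~1.1]{LS26}.

\begin{example}\label{ex:centres}
Noncompact centres may be unavoidable. Give $F=\mathbb{K}\oplus\ell_2$ the equivalent norm
\[\norm{(c,u)}=\max\{|c|,\ \sup\nolimits_k|c-u_k|,\ \norm{u}_2/2\}.\]
The projections $P_n(c,u)=(c,u\one_{[1,n]})$ are contractive and converge pointwise to the identity. For a scalar $c$ and $b\in\ell_\infty$, define $T_{c,b}:\ell_1\to F$ by $T_{c,b}e_k=(c,b_ke_k)$. Then
\[\norm{T_{c,b}}=\max\{|c|,\ \sup\nolimits_k|c-b_k|\}.\]
These operators form a closed subspace $Z$, and each $P_nZ\subseteq Z$ is finite dimensional. So Corollary~\ref{cor:trunc} applies. If $T_{c,b}$ is compact, however, then $b\in c_0$ and
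\[\norm{T_{c,b}}=\sup\nolimits_k|c-b_k|\leq\norm{T_{c,b}-T_{1,\one}}.\]
Thus a ball of $Z$ with compact centre that contains the unit vector $T_{1,\one}$ also contains $0$.
\end{example}

\section{Necessity of the Szlenk condition}\label{sec:converse}
We construct one sequence space without the UBCP. We then represent it isometrically by operators into a renorming of any $F$ with separable dual and $\Sz(F)>\omega$. The space is modelled on the renormed binary tree space of L\~oo and Perreau \cite{LP26}, whose dual fails the BCP by \cite{LMS26}. We bound the size of the antichains so that only finite Szlenk derivations are needed.

\subsection{A tree space}
Partition $\N$ into infinite sets $I_N$, $N\geq2$, and identify each with the infinite dyadic tree. Let $\A$ consist of the nonempty sets $A$ which, for some $N$, are antichains in $I_N$ with $|A|\leq N$. For a scalar sequence $m$ put
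\[m(A)=\sum_{t\in A}m(t),\qquad\norm{m}_\A=\sup_{A\in\A}|m(A)|.\]
The family $\A$ is closed under taking nonempty subsets. Splitting $A$ by the signs of the real and imaginary parts therefore gives
\begin{equation}\label{eq:four}
\sum_{t\in A}|m(t)|\leq4\norm{m}_\A\qquad(A\in\A).
\end{equation}
Let $W_0$ be the span of the finitely supported sequences and the indicators of infinite branches of the trees $I_N$. Let $W$ be its closure in the Banach space $\{m:\norm{m}_\A<\infty\}$.

\begin{lemma}\label{lem:W}
The space $W$ fails the UBCP.
\end{lemma}

\begin{proof}
Suppose that $W$ has an $(a,\delta)$-covering with centres $z_j$ of norm $a$. After decreasing $\delta$, we may assume that $z_j\in W_0$. Fix $N>a/\delta$. Only countably many branches occur in the $z_j$, so we can choose two further branches $\beta\neq\gamma$ of $I_N$. Each $z_j$ vanishes at all but finitely many nodes of $\beta\cup\gamma$. An antichain meets a branch at most once, so $m=\one_\beta-\one_\gamma$ has norm one.

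Fix $j$ and $A\in\A$. We find $A'\in\A$ with
\begin{equation}\label{eq:repair}
m(A')=0\quad\text{and}\quad|z_j(A')|\geq(1-1/N)|z_j(A)|.
\end{equation}
If $A\not\subseteq I_N$, take $A'=A$. So let $A\subseteq I_N$. If $|A|<N$, put $A_0=A$. If $|A|=N$, the numbers $z_j(A\setminus\{t\})$, $t\in A$, have mean $(1-1/N)z_j(A)$, and we let $A_0=A\setminus\{t\}$ give the largest modulus. In both cases $|A_0|<N$, and $A_0$ satisfies the inequality in \eqref{eq:repair}. If $m(A_0)=0$, take $A'=A_0$.

Otherwise $A_0$ meets exactly one of the two branches, say $\beta$. Choose $t\in\gamma\setminus\beta$ with $z_j(t)=0$, at a level beyond all nodes of $A_0$. Its predecessors lie in $\gamma$, so it is incomparable with every node of $A_0$. Then $A'=A_0\cup\{t\}$ belongs to $\A$ and satisfies \eqref{eq:repair}.

Taking the supremum over $A$ gives $\norm{z_j-m}_\A\geq(1-1/N)a>a-\delta$ for every $j$, a contradiction.
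\end{proof}

\subsection{Representation by operators}
For $J,A\in\A$, write $J\preceq A$ if $J$ is an initial segment of $A$ in the usual order of $\N$. Enumerate $\A=\{A_1,A_2,\ldots\}$ so that $\max A_k$ is nondecreasing. Each set is then listed after its proper initial segments.

\begin{lemma}\label{lem:biorth}
Suppose that $F^*$ is separable and $\Sz(F)>\omega$. There are $y_A\in F$ and $g_A\in F^*$, $A\in\A$, forming a biorthogonal system, such that $y_{A_k}\to0$ weakly and the functionals $h_A=\sum_{J\preceq A}g_J$ have norm at most $3$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ for which all sets $L_i$ of Definition~\ref{def:szlenk} are nonempty, and pick $r_N\in L_N$. Let $(z_k^*)$ be dense in $F^*$. By induction on $k$, for $A=A_k\subseteq I_N$ we construct $y_A$, $g_A$ and a point $f_A\in L_{N-|A|}$.

Put $f_A^-=r_N$ if $|A|=1$, and $f_A^-=f_{A\setminus\{\max A\}}$ otherwise. Then $f_A^-\in L_{N-|A|+1}$. Since $B_{F^*}$ is weak-star metrizable, there are $u_i\in L_{N-|A|}$ such that $v_i=u_i-f_A^-$ is weak-star null and $\norm{v_i}>\varepsilon/2$. Define
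\[w_i=v_i-\sum_{l<k}v_i(y_{A_l})g_{A_l}.\]
Then $w_i(y_{A_l})=0$ for $l<k$, and $\norm{w_i-v_i}\to0$.

Let $V$ be the span of $z_1^*,\ldots,z_k^*$ and $g_{A_1},\ldots,g_{A_{k-1}}$. Along a subsequence, $\dist(w_i,V)$ tends to some $d$, and nearest points to $w_i$ in $V$ converge to some $v$. Weak-star lower semicontinuity gives $\norm{v}\leq\lim_i\norm{v-w_i}=d$. Hence $\varepsilon/2\leq\liminf_i\norm{w_i}\leq2d$. We can thus fix $i$ with $\dist(w_i,V)>\varepsilon/5$ and $\norm{w_i-v_i}\leq2^{-k}$. Put $f_A=u_i$ and $g_A=w_i$.

As $V$ is finite dimensional, $\dist(g_A,V)$ is the norm of $g_A$ on the annihilator $V_\perp\subseteq F$. So there is $y_A\in V_\perp$ with $g_A(y_A)=1$ and $\norm{y_A}\leq5/\varepsilon$. This completes the induction.

The system is biorthogonal by construction. The sequence $(y_{A_k})$ is bounded and $z_l^*(y_{A_k})=0$ for $k\geq l$, so it is weakly null. Finally, $\sum_{J\preceq A}(f_J-f_J^-)=f_A-r_N$ has norm at most $2$, and it differs from $h_A$ by at most $\sum_k2^{-k}=1$.
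\end{proof}

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)} in Theorem~\ref{thm:A}]
Suppose that $\Sz(F)>\omega$. Take the system of Lemma~\ref{lem:biorth}, let $M=\sup_A\norm{y_A}$, and give $F$ the equivalent norm
\[\norm{y}'=\max\Bigl\{\frac{\norm{y}}{4M},\ \sup_{A\in\A}|h_A(y)|\Bigr\}.\]
Let $E=\ell_1(\A)$. For $m\in W$ define
\[T_me_A=\sum_{J\preceq A}m(\max J)\,y_J\qquad(A\in\A).\]
By \eqref{eq:four}, $\norm{T_me_A}\leq4M\norm{m}_\A$. By biorthogonality, $h_{A'}(T_me_A)$ is the sum of $m$ over the longest common initial segment of $A$ and $A'$. It has modulus at most $\norm{m}_\A$, and equals $m(A)$ when $A'=A$. Thus $m\mapsto T_m$ is a linear isometry of $W$ onto a closed subspace $Z\subseteq\B(E,(F,\norm{\cdot}'))$. By Lemma~\ref{lem:W}, $Z$ fails the UBCP.

It remains to find a core. If $m$ is supported in $[1,n]$, the range of $T_m$ lies in the span of the finitely many $y_J$ with $\max J\leq n$. So the finitely supported sequences give a separable subspace $Z_0\subseteq Z\cap\F(E,F)$. For $m\in W$, $m_n=m\one_{[1,n]}$ and $y^*\in F^*$, inequality \eqref{eq:four} gives
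\[\norm{(T_m-T_{m_n})^*y^*}\leq4\norm{m}_\A\sup_{\max J>n}|y^*(y_J)|\longrightarrow0.\]
Hence $Z_0$ is a compact core, and (ii) fails.
\end{proof}

\section{Superreflexive spaces and rank-one centres}\label{sec:super}
In a superreflexive space, the argument of Lemma~\ref{lem:flat} produces small slices of a fixed depth. The resulting lemma is close to the uniform affine approximation theorem of Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS99}. We use Enflo's theorem \cite{Enflo72} in its dual form: a superreflexive space has an equivalent uniformly smooth norm.

\begin{lemma}\label{lem:slice}
Let $Y$ be superreflexive and $0<\varepsilon<1$. There is $\theta>0$ such that every $y\in S_Y$ admits $u\in S_Y$ and $u^*\in S_{Y^*}$ with $u^*(u)=1$, $\norm{u-y}\leq2\varepsilon$ and
\[\norm{y^*-u^*}\leq2\varepsilon\quad\text{whenever }y^*\in B_{Y^*}\text{ and }\re y^*(u)\geq1-\theta.\]
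\end{lemma}

\begin{proof}
Take an equivalent uniformly smooth norm $|\cdot|$ on $\mathbb{K}\oplus Y$ with $|(s,k)|\geq\max\{|s|,\norm{k}\}$. Let $\varrho$ be its modulus of smoothness, and choose $C$ with $|(0,h)|\leq C\norm{h}$. Fix $R$ with $2R\varrho(C/R)\leq\varepsilon/4$, and put $\Psi(k)=|(R,k)|$ and $N=2\Psi(0)$. Since $\Psi\geq R$ and $\varrho(t)/t$ is nondecreasing,
\[\Psi(k+h)+\Psi(k-h)-2\Psi(k)\leq2\Psi(k)\varrho\bigl(C/\Psi(k)\bigr)\leq\varepsilon/4\qquad(k\in Y,\ h\in B_Y).\]
Let $x=(N/\varepsilon)y$ and $f(k)=\norm{x+k}-2\Psi(k)\leq\norm{x}-\norm{k}$. Choose $k$ with $f(k)\geq f(0)$ and $f(k)>\sup f-\varepsilon/4$. Then $\norm{k}\leq N$. For $g=x+k$, the inequality $f(k+h)+f(k-h)\leq2f(k)+\varepsilon/2$ gives
\[\norm{g+h}+\norm{g-h}\leq2\norm{g}+\varepsilon\qquad(h\in B_Y).\]
Put $u=g/\norm{g}$ and let $u^*$ be a norming functional for $u$. As in \eqref{eq:normalize}, $\norm{u-y}\leq2\varepsilon$. Let $\theta=\varepsilon^2/(2N)$. Since $\norm{g}\leq2N/\varepsilon$, every $y^*$ as in the statement satisfies $\re y^*(g)\geq\norm{g}-\varepsilon$. Hence, for $h\in B_Y$,
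\[\re(y^*-u^*)(h)\leq\norm{g+h}+\norm{g-h}-\re y^*(g)-\norm{g}\leq2\varepsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Necessity holds for all $E$ and $F$, as a quantitative form of the result of \cite{LLLZ22}. Let $(G_j)$ be the directions of an $(a,\delta)$-covering of $Z$. Choose $y_j^*\in S_{F^*}$ such that $w_j=aG_j^*y_j^*$ has norm greater than $a-\delta/2$. Fix $y\in S_F$ and put $c_j=y_j^*(y)$. If $f\in S_{E^*}$, then $f\otimes y\in B(aG_j,a-\delta)$ for some $j$, and so $\norm{w_j-c_jf}<a-\delta$. This forces $\delta/2<|c_j|\leq1$, and
\[f\in B\bigl(w_j/c_j,\ (a-\delta)/|c_j|\bigr).\]
The balls arising in this way have radius at most $2a/\delta$ and distance at least $\delta/2$ from the origin. So $E^*$ has the UBCP. For $F$, fix $f\in S_{E^*}$ and argue in the same way with $w_j=aG_jx_j$ and $c_j=f(x_j)$, where $x_j\in S_E$ and $\norm{w_j}>a-\delta/2$.

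For sufficiency, note that a reflexive space with the UBCP is separable. Indeed, norming functionals for the centres separate points, so they span a dense subspace of the dual.

Suppose first that $F$ is superreflexive, hence separable. Let $(f_j)$ be the directions of a $(b,\delta)$-covering of $E^*$. Fix $0<\varepsilon<\delta/7$ and take $\theta$ from Lemma~\ref{lem:slice} for $Y=F$. Decrease $\theta$ so that $b\theta\leq\varepsilon$, and put $a=2/\theta$.

Let $T\in S_Z$. Choose $x_0\in S_E$ with $\norm{Tx_0}>1-\varepsilon$, and take $u,u^*$ for $y=Tx_0/\norm{Tx_0}$. Then $s=\norm{T^*u^*}\geq(1-\varepsilon)(1-2\varepsilon)\geq1-3\varepsilon$. Choose $j$ with $\norm{bf_j-T^*u^*/s}<b-\delta$. For $x\in B_E$ and $y^*\in B_{F^*}$ we estimate
\[Q=\re\bigl(af_j(x)y^*(u)-y^*(Tx)\bigr).\]
Multiplying $x$ and $y^*$ by conjugate unimodular scalars, we may assume that $y^*(u)\geq0$. If $y^*(u)\re f_j(x)\leq1-\theta$, then $Q\leq a-1$. Otherwise both factors exceed $1-\theta$. In that case $\norm{y^*-u^*}\leq2\varepsilon$ and
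\[\re u^*(Tx)\geq s\bigl(b(1-\theta)-(b-\delta)\bigr)\geq(1-3\varepsilon)(\delta-\varepsilon)\geq\delta-4\varepsilon,\]
so $Q\leq a-\delta+6\varepsilon$. Thus $\norm{af_j\otimes u-T}\leq a-\delta+6\varepsilon$. If $(u_i)$ is dense in $S_F$, the operators $f_j\otimes u_i$ are therefore the directions of an $(a,\delta-7\varepsilon)$-covering of $Z$.

If $E$ is superreflexive, then $E^*$ is superreflexive and separable. Apply the same computation to $T^*:F^*\to E^*$, with $u\in S_{E^*}$ and $u^*\in S_E$. The only vector to be covered is $T^{**}u^*/s=Tu^*/s\in S_F$, so we can take for $(f_j)$ the directions of a covering of $F$. The resulting directions in $Z$ are the $u_i\otimes f_j$.
\end{proof}

\begin{example}\label{ex:reflexive}
For $N\geq2$, give $\Omega_N=(\mathbb{Z}/N\mathbb{Z})^{\N}$ its Haar probability measure, and let
\[X=\Bigl(\bigoplus_{N\geq2}L_{N/(N-1)}(\Omega_N)\Bigr)_{\ell_2}.\]
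This space is separable and reflexive. Conditional expectations on finitely many summands give contractive finite-rank projections converging pointwise to the identity. Nevertheless, $\B(X)$ fails the UBCP.
\end{example}

\begin{proof}
Suppose that $(G_j)$ are the directions of an $(a,\delta)$-covering. Fix $N$ with $a(N^{-1/N}-2/N)>a-\delta$. Choose $x_j\in B_X$ and $y_j^*\in B_{X^*}$ with $\re y_j^*(G_jx_j)>1-1/N$. Denote their $N$-th components by $\xi_j$ and $\zeta_j$. We may assume that $\xi_j$ depends on finitely many coordinates of $t\in\Omega_N$.

Form $x_{j,k}$ from $x_j$ by replacing $\xi_j$ with $N\xi_j\one_{\{t_k=0\}}$. By independence, $\norm{x_{j,k}}\leq N^{1/N}$ for large $k$, and $x_{j,k}\to x_j$ weakly as $k\to\infty$. So there are distinct indices $k_j$ such that $v_j=N^{-1/N}x_{j,k_j}$ lies in $B_X$ and
\[\re y_j^*(G_jv_j)>N^{-1/N}-1/N.\]
For $i\in\mathbb{Z}/N\mathbb{Z}$, form $y_{j,i}^*\in B_{X^*}$ from $y_j^*$ by replacing $\zeta_j$ with $\zeta_j\one_{\{t_{k_j}\neq i\}}$. The mean of these $N$ functionals is within $1/N$ of $y_j^*$. Hence some $i_j$ satisfies
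\[\re y^*_{j,i_j}(G_jv_j)>N^{-1/N}-2/N.\]
Choose $w\in\Omega_N$ with $w_{k_j}=i_j$ for all $j$. Let $T$ be the projection onto the $N$-th summand followed by the translation $\xi\mapsto\xi(\cdot-w)$. Then $\norm{T}=1$, and $Tv_j$ is supported in $\{t_{k_j}=i_j\}$, so $y^*_{j,i_j}(Tv_j)=0$. It follows that $\norm{aG_j-T}>a-\delta$ for every $j$, a contradiction.
\end{proof}

Over the reals, this $\B(X)$ has the BCP by \cite[Corollary~3.11]{MPSS26}. The example also shows that reflexivity cannot replace the Szlenk condition in Corollary~\ref{cor:BX}.

\section{Applications to dual spaces and Fourier multipliers}\label{sec:applications}
Liu and Shen \cite{LS26} obtained uniform coverings for duals of closed subspaces of the trace class. At the cost of larger centres, these survive every renorming of the subspace.

\begin{corollary}\label{cor:duals}
Let $E^*$ be separable, and let $F$ be separable and reflexive with $\Sz(F)\leq\omega$. Suppose that the identity of $F$ is the pointwise limit of a sequence of compact operators. If $Y$ is isomorphic to a closed subspace of $E\widehat{\otimes}_\pi F^*$, then $Y^*$ has the UBCP with every gap below $1$. In particular, this holds for every equivalent dual norm on $\ell_\infty=\ell_1^*$ or on $\B(\ell_2)=S_1^*$.
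\end{corollary}

\begin{proof}
Let $Z=\B(E,F)=(E\widehat{\otimes}_\pi F^*)^*$. The space $\K(E,F)$ embeds isometrically in the separable space $C(B_{E^{**}}\times B_{F^*})$, where both balls carry their weak-star topologies. As in Corollary~\ref{cor:trunc}, it is a compact core of $Z$.

Choose $J:Y\to E\widehat{\otimes}_\pi F^*$ with $\norm{y}\leq\norm{Jy}\leq C\norm{y}$, and put $\nu(T)=\norm{J^*T}\leq C\norm{T}$. Bounded $\tau$-convergent nets converge weak-star, so $\nu$ is $\tau$-lower semicontinuous on bounded sets. By the Hahn--Banach theorem, every element of $S_{Y^*}$ equals $J^*T$ for some $T\in B_Z$. Theorem~\ref{thm:operator}(a) now gives a covering of $Y^*$ with directions $J^*G_j$. For the last assertion take $E=F=\ell_2$.
\end{proof}

Let $\Gamma$ be a countable group with left regular unitaries $u_g$, and let $\Omega\subseteq\Gamma$. Write $\mathsf{FM}_p(\Gamma;\Omega)$ for the space of bounded multipliers $T_m:u_g\mapsto m(g)u_g$ on $L_p(\VN(\Gamma))$ with $m$ supported in $\Omega$, under the operator norm. Amenable groups and finitely generated free groups were treated in \cite{LS26} by factorization through conditional expectations.

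The group $\Gamma$ is weakly amenable if there are finitely supported $\phi_n\to1$ pointwise such that the $T_{\phi_n}$ have bounded cb norms on $\VN(\Gamma)$. This class contains the amenable groups and all hyperbolic groups \cite{Ozawa08}.

\begin{corollary}
Let $1<p<\infty$ and $0<\delta<1$. There is $a=a(p,\delta)$ such that, for every countable weakly amenable $\Gamma$ and every nonempty $\Omega\subseteq\Gamma$, the space $\mathsf{FM}_p(\Gamma;\Omega)$ has an $(a,\delta)$-covering with finitely supported directions.
\end{corollary}

\begin{proof}
By duality and interpolation, the finite-rank maps $A_n=T_{\phi_n}$ are uniformly bounded on $F=L_p(\VN(\Gamma))$. They converge to the identity on the group algebra, hence pointwise on $F$. Since $A_nT_m=T_{\phi_nm}$, each $A_n$ maps $\mathsf{FM}_p(\Gamma;\Omega)$ into a finite-dimensional subspace of itself. So Corollary~\ref{cor:trunc} applies, with $\eta=(1-\delta)/2$. The noncommutative Clarkson inequalities \cite[Theorem~5.1]{PX03} bound $\delta_F(\eta)$ from below by a positive function of $p$ and $\eta$. Since the balls $B(aG_j,a-\delta)$ increase with $a$, one value of $a$ serves for all $\Gamma$ and $\Omega$.
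\end{proof}

\begin{thebibliography}{99}
\bibitem{BLS25} Q.~Bao, R.~Liu and J.~Shen. The ball-covering property of non-commutative spaces of operators on Banach spaces. \emph{Banach J. Math. Anal.} 19 (2025), 34.
\bibitem{BLS27} Q.~Bao, R.~Liu and J.~Shen. Approximation properties and quantitative estimation for uniform ball-covering property of operator spaces. arXiv:2507.02261.
\bibitem{BJLPS99} S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman. Affine approximation of Lipschitz functions and nonlinear quotients. \emph{Geom. Funct. Anal.} 9 (1999), 1092--1127.
\bibitem{Cheng06} L.~Cheng. Ball-covering property of Banach spaces. \emph{Israel J. Math.} 156 (2006), 111--123.
\bibitem{CCL08} L.~Cheng, Q.~Cheng and X.~Liu. Ball-covering property of Banach spaces that is not preserved under linear isomorphisms. \emph{Sci. China Ser. A} 51 (2008), 143--147.
\bibitem{Enflo72} P.~Enflo. Banach spaces which can be given an equivalent uniformly convex norm. \emph{Israel J. Math.} 13 (1972), 281--288.
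\bibitem{GS88} G.~Godefroy and P.~D. Saphar. Duality in spaces of operators and smooth norms on Banach spaces. \emph{Illinois J. Math.} 32 (1988), 672--695.
\bibitem{JLPS02} W.~B. Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman. Almost Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces. \emph{Proc. London Math. Soc.} 84 (2002), 711--746.
\bibitem{Kalton74} N.~J. Kalton. Spaces of compact operators. \emph{Math. Ann.} 208 (1974), 267--278.
\bibitem{Kalton93} N.~J. Kalton. $M$-ideals of compact operators. \emph{Illinois J. Math.} 37 (1993), 147--169.
\bibitem{KOS99} H.~Knaust, E.~Odell and Th.~Schlumprecht. On asymptotic structure, the Szlenk index and UKK properties in Banach spaces. \emph{Positivity} 3 (1999), 173--199.
\bibitem{Lancien06} G.~Lancien. A survey on the Szlenk index and some of its applications. \emph{RACSAM} 100 (2006), 209--235.
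\bibitem{LMS26} J.~Langemets, E.~M\~ottus and N.~Saealle. Dual Banach spaces with the ball-covering property. arXiv:2607.10409.
\bibitem{LLLZ22} M.~Liu, R.~Liu, J.~Lu and B.~Zheng. Ball covering property from commutative function spaces to non-commutative spaces of operators. \emph{J. Funct. Anal.} 283 (2022), 109502.
\bibitem{LS26} R.~Liu and J.~Shen. $\pi$-properties and uniform ball coverings for operator spaces on separable uniformly convex spaces. arXiv:2607.12538.
\bibitem{LP26} M.~L\~oo and Y.~Perreau. A Banach space with an unconditional basis which is not slicely countably determined. arXiv:2603.12947.
\bibitem{LZ21} Z.~Luo and B.~Zheng. The strong and uniform ball-covering properties. \emph{J. Math. Anal. Appl.} 499 (2021), 125034.
\bibitem{MPSS26} A.~Mishra, K.~Paul, D.~Sain and S.~Sohel. On the ball covering property of $\mathbb{L}(\mathbb{X},\mathbb{Y})$. arXiv:2607.10353.
\bibitem{Oja00} E.~Oja. Geometry of Banach spaces having shrinking approximations of the identity. \emph{Trans. Amer. Math. Soc.} 352 (2000), 2801--2823.
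\bibitem{Ozawa08} N.~Ozawa. Weak amenability of hyperbolic groups. \emph{Groups Geom. Dyn.} 2 (2008), 271--280.
\bibitem{PX03} G.~Pisier and Q.~Xu. Non-commutative $L_p$-spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~2, North-Holland, 2003, 1459--1517.
\bibitem{SZ26} S.~Siju and B.~Zheng. Ball covering property on operators and Calkin algebras. \emph{Studia Math.} 290 (2026), 309--320.
\end{thebibliography}

\end{document}
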